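\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\QH}{\mathsf{QH}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Hom}{\operatorname{Hom}}
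\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tw}{\mathrm{tw}^{\pi}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\dbdg}{D^b_{\mathsf{dg}}Coh(Y)}

\begin{document}

\title{Homological mirror symmetry from finitely many Floer products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that homological mirror symmetry for a compact Calabi--Yau manifold $X$ of real dimension $2n\ge 4$ can be checked in cohomology, on $2n+1$ objects. Let $Y$ be a smooth projective Calabi--Yau $n$-fold over a Novikov field, with maximally unipotent monodromy, and let $\cO(1)$ be a polarization with Koszul section ring. Suppose that $X$ contains connected Lagrangian branes $L_0,\dots,L_{2n}$ such that the groups $HF^\bullet(L_i,L_j)$ for $i<j$, with their products, agree with the groups $\Ext^\bullet(\cO(i),\cO(j))$. We prove that these branes split-generate the Fukaya category, and that $D^\pi\cF(X)\simeq D^bCoh(Y)$. No higher $A_\infty$ product has to be computed, and nothing is assumed about $H^\bullet(Y,\cO_Y)$. The hypothesis on the monodromy is necessary for the conclusion. The proof uses only formal properties of the Fukaya category, which are known for the relative Fukaya category.
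\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Standing assumptions}\label{subsec:setup}

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n\ge2$ with $c_1(TX)=0$. We work over a Novikov field $\K$, with formal variable $q$ and coefficient field $\Bbbk$ of characteristic zero. We assume that the exponents of $q$ and the periods of $\omega$ lie in a subfield of $\mathbb R$ embedded in $\Bbbk$, so that the derivation $q\partial_q$ and the class $[\omega]\in H^2(X;\K)$ make sense. For instance, $\Bbbk=\mathbb C$ will always do.

The candidate mirror is a smooth, projective, geometrically connected $\K$-variety $Y$ of dimension $n$, with trivial canonical bundle. It carries an ample line bundle $\cO(1)$, with section ring
\[ R:=\bigoplus_{k\ge0}H^0(Y,\cO(k)). \]
Kodaira vanishing gives $H^p(Y,\cO(k))=0$ for $p,k>0$. We call $\cO(1)$ \emph{Koszul} if $R$ is a Koszul algebra. All sufficiently high powers of an ample line bundle are Koszul \cite{Bac,ERT}. Finally we set
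\[ N:=2n\quad\text{if } n\ge2,\qquad\qquad N:=3\quad\text{if }n=1. \]

\subsection{The Fukaya category}

We write $\cF(X)$ for a $\Z$-graded, $\K$-linear version of the Fukaya category, and $\tw\cF(X)$ for its split-closed triangulated envelope. Like Perutz and Sheridan \cite{PS}, we do not fix a construction. Our theorems hold for any version with the properties listed in \S\ref{sec:fuk}. For the relative Fukaya category these have been established in \cite{PSrel,She25,GS}.

We write $\dbdg$ for the $\mathsf{dg}$ enhancement of $D^bCoh(Y)$. One says that $X$ and $Y$ are \emph{homologically mirror} if $\tw\cF(X)$ is quasi-equivalent to $\dbdg$.

\subsection{Maximally unipotent monodromy}

The derivation $q\partial_q$ of the ground field determines a Kodaira--Spencer class $\KS_Y\in H^1(Y,\mathcal TY)$. The following definition is from \cite{PS}.

\begin{defn}
$Y$ is \emph{maximally unipotent} if $\KS_Y^n\ne0$ in $H^n(Y,\wedge^n\mathcal TY)$.
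\end{defn}

Over $\mathbb C(\!(q)\!)$, this holds whenever the monodromy around $q=0$ is maximally unipotent in the usual sense \cite[\S1.5]{PS}.

\subsection{Automatic split-generation}

Perutz and Sheridan say that \emph{core HMS} holds if $Y$ is maximally unipotent and some full subcategory of $\cF(X)$ is quasi-equivalent to a split-generating subcategory of $\dbdg$. Their main theorem \cite[Theorem A]{PS} is that core HMS implies homological mirror symmetry. It is proved by verifying Abouzaid's split-generation criterion \cite{Abo}, which is now available for general closed symplectic manifolds \cite{AFOOO}.

Ganatra \cite{Gan} and Sanda \cite{San} strengthened this: any non-zero homologically smooth subcategory of $\cF(X)$ split-generates. Ganatra also observed that maximal unipotence then holds \emph{a posteriori}.

The hypotheses of these theorems concern a full $A_\infty$ subcategory. To check core HMS one must control holomorphic polygons with arbitrarily many sides. The aim of this paper is to replace that hypothesis by one about finitely many counts of triangles.

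\subsection{Homogeneous coordinate rings}

The idea of reading off $R$ from the Floer cohomology of a sequence of Lagrangians is an old one; see for example \cite{Zas}. The basic result on higher products is due to Polishchuk \cite[Theorem 1.1]{Pol}. He assumes that $\cO(1)$ is very ample and that $H^p(Y,\cO(k))=0$ for $0<p<n$ and all $k$. He proves that the algebra $\bigoplus_{k\in\Z}H^\bullet(Y,\cO(k))$ has, up to isomorphism and rescaling, exactly two minimal $A_\infty$ structures preserving the internal grading: the geometric one and the trivial one. They are distinguished by a Massey product. He leaves open the case in which $\cO_Y$ has intermediate cohomology.

To apply this to the Fukaya category one needs an infinite sequence of objects, and a reason why the Massey product is non-zero. Bai and Haney \cite{BH} recently carried this out, following a programme of Perutz and Siebert, when $X$ is a fibre of a maximally unipotent degeneration of strict Calabi--Yau manifolds. Their objects are the images, under the powers of the monodromy, of a suitable Lagrangian homology sphere. Assuming that a certain fixed point Floer cohomology ring is commutative, they embed the perfect complexes on its Proj in the Fukaya category. Their mirror may be singular, which we do not allow. When it is smooth, they deduce an equivalence from \cite{Gan}.

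\subsection{Main theorem}

We write $\Hom^\bullet$ for the cohomology of a morphism complex.

\begin{defn}\label{defn:seq}
A \emph{coordinate sequence} for $(Y,\cO(1))$ in an $A_\infty$ category is a sequence of objects $L_0,\dots,L_m$ such that
\begin{enumerate}
\item for $i<j$ we are given isomorphisms $\Hom^\bullet(L_i,L_j)\cong R_{j-i}$, with the right side in degree $0$, which take composition to multiplication in $R$;
\item $\Hom^{0}(L_i,L_i)=\K\cdot\id$ and $\Hom^{<0}(L_i,L_i)=0$.
\end{enumerate}
\end{defn}

For connected embedded Lagrangian branes with rank one local systems, condition (2) is automatic, since $HF^\bullet(L,L)$ is a subquotient of $H^\bullet(L;\K)$. Condition (1) involves finitely many structure constants of $\mu^2$.

\begin{main}\label{thm:A}
Suppose that $Y$ is maximally unipotent, that $\cO(1)$ is Koszul, and that $\tw\cF(X)$ contains a coordinate sequence $L_0,\dots,L_N$. Then the $L_i$ split-generate, and there is a quasi-equivalence
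\[ \tw\cF(X)\simeq\dbdg \]
which takes $L_i$ to $\cO(i)$ and induces the given isomorphisms.
\end{main}

Thus five Lagrangians suffice for a surface, and seven for a threefold. The variety $Y$ may be abelian or holomorphic symplectic. For an arbitrary ample $\cO(1)$, choose $d$ such that $\cO(d)$ is Koszul; then homological mirror symmetry follows from a coordinate sequence $L_0,\dots,L_{Nd}$, by applying the theorem to $L_0,L_d,\dots,L_{Nd}$. Core HMS provides coordinate sequences of every length, namely the images of the $\cO(i)$, so Theorem \ref{thm:A} contains \cite[Theorem A]{PS}.

The next result describes the role of the monodromy hypothesis. Choose sections $x_0,\dots,x_n\in R_1$ with no common zero. For a coordinate sequence, their Koszul complex defines a twisted complex
\begin{equation}\label{eqn:kos}
L_0\to L_1^{\oplus(n+1)}\to L_2^{\oplus\binom{n+1}{2}}\to\dots\to L_{n+1}.
\end{equation}

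\begin{main}\label{thm:B}
Suppose that $\cO(1)$ is Koszul and that $\tw\cF(X)$ contains a coordinate sequence $L_0,\dots,L_N$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $Y$ is maximally unipotent;
\item[(b)] the twisted complex \eqref{eqn:kos} is a zero object;
\item[(c)] the conclusion of Theorem \ref{thm:A} holds;
\item[(d)] $X$ and $Y$ are homologically mirror.
\end{enumerate}
\end{main}

Condition (b) is our version of the non-vanishing of Polishchuk's Massey product. The implication (d)$\Rightarrow$(a) is Ganatra's observation.

We also obtain a split-generation criterion which does not mention a mirror. Let $L_0,\dots,L_m$ be non-zero objects such that $\Hom^\bullet(L_i,L_j)$ lies in degree $0$ for $i<j$. These spaces, together with the identities, form a finite-dimensional \emph{directed algebra} $A$. Applying $q\partial_q$ to its structure constants gives a class $\KS_A\in\HH^2(A)$.

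\begin{main}\label{thm:C}
Let $L_0,\dots,L_m\in\tw\cF(X)$ be as above, with $\Hom^{2n-1}(L_i,L_i)=0$ for all $i$ (this is automatic for embedded Lagrangian branes when $n\ge2$). If $\KS_A^n\neq0$ in $\HH^{2n}(A)$, then the $L_i$ split-generate $\tw\cF(X)$.
\end{main}

The theorems are proved in \S\ref{subsec:pfC} and \S\ref{subsec:pf}. Here is the idea for Theorem \ref{thm:A}. As in \cite{PS}, we move the $n$th power of the Kodaira--Spencer class from $Y$ to $X$. Since no functor between the two sides is available, we move it through the directed algebra, which maps to both. A resolution of the diagonal of $Y$ shows that $2n+1$ objects are enough to detect this class. By Serre duality, the diagonal bimodule of the Fukaya category is then a summand of the bar complex of $A$. We use the naturality of this splitting to show that the Koszul complexes vanish. Once they do, the sequence can be prolonged indefinitely, and the mirror functor is given by sheafifying graded modules. We do not use the classification in \cite{Pol}.

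\subsection{Sharpness}

One would most like to have Theorem \ref{thm:A} with no hypothesis on the monodromy. By Theorem \ref{thm:B}, that amounts to showing that a coordinate sequence can exist in a Fukaya category only if $Y$ is maximally unipotent. We do not prove this.

We do show that it is false in the generality in which we work. Our proof of Theorem \ref{thm:A} applies to every category \emph{of Fukaya type} (Definition \ref{defn:type}). In Appendix \ref{app} we show that for such categories the monodromy hypothesis cannot be dropped, however long the sequence. We also show that $2n$ objects are not enough, so that the number $2n+1$ is optimal for $n\ge2$. We do not know whether these examples occur in the Fukaya category of a compact manifold.

\subsection{Applications}

Products of Lagrangian sections are often computable when higher products are not. For linear Lagrangians in symplectic tori they are given by the multiplication of theta functions \cite{Fuk,ACLL}. The mirror is then an abelian variety, on which the fourth power of any ample line bundle is Koszul \cite{Kem}, and to which \cite[Theorem 1.1]{Pol} does not apply in dimension at least two. For Gross--Siebert mirror pairs, the argument sketched in the literature is also a cohomological one; see the discussion of applications in \cite{PS}. In either setting, given a Fukaya category as in \S\ref{sec:fuk} and a smooth maximally unipotent mirror, Theorem \ref{thm:A} turns the identification of $\mu^2$ over $\K$ into homological mirror symmetry. We make no new holomorphic curve computations here.

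\section{The Fukaya category}\label{sec:fuk}

We list the properties of $\cF=\cF(X)$ that we assume. They are those of \cite[\S2]{PS}, with the Cardy relation in the form used in \cite{Gan}.

\subsection{Quantum cohomology}

$\QH^\bullet(X)=H^\bullet(X;\K)$ is a graded Frobenius algebra with unit $e$. Its product $\star$ differs from the cup product by terms involving positive powers of $q$.

\subsection{String maps}

$\cF$ is an uncurved, cohomologically unital, proper $A_\infty$ category. There is a unital graded algebra homomorphism $\CO\colon\QH^\bullet(X)\to\HH^\bullet(\cF)$, and a homomorphism of $\QH^\bullet(X)$-modules $\OC\colon\HH_\bullet(\cF)\to\QH^{\bullet+n}(X)$.

\subsection{Weak proper Calabi--Yau structure}\label{subsec:cy}

An \emph{$n$-Calabi--Yau structure} on a proper category $\cC$ will mean a quasi-isomorphism of bimodules $\cC\simeq\cC^\vee[-n]$. It gives traces $\tr\colon\Hom^n(E,E)\to\K$ such that $\tr(g\circ f)$ is a perfect pairing between $\Hom^k(E,E')$ and $\Hom^{n-k}(E',E)$.

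The functional $\langle\OC(-),e\rangle$ defines such a structure on $\cF$, with respect to which $\CO$ and $\OC$ are dual.

\subsection{Cardy relation}

$\OC$ takes the Mukai pairing to the Poincar\'e pairing, up to the sign $(-1)^{n(n+1)/2}$. Abouzaid's criterion holds: a full subcategory split-generates if the image of its Hochschild homology under $\OC$ contains $e$.

\subsection{Kodaira--Spencer classes}\label{subsec:ks}

Let $\cC$ be a $\K$-linear $A_\infty$ category. Choose bases of its morphism spaces and apply $q\partial_q$ to the structure constants of all the $\mu^k$. The result is a Hochschild cocycle, whose class $\KS_\cC\in\HH^2(\cC)$ is independent of the bases and Morita invariant \cite{She20}. As in \cite{PS}, we call $\cC$ \emph{$n$-potent} if $\KS_\cC^n\ne0$. We assume that
\[ \CO([\omega])=\KS_\cF. \]

\begin{rmk}
For the status of these properties for the relative Fukaya category, see \cite[\S1]{GS}. For finite collections of Lagrangians in a general closed symplectic manifold, the category, the string maps, their duality and the Cardy relation are constructed in \cite{AFOOO}.
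\end{rmk}

\subsection{Smoothness}

The following is a formal consequence of the properties above.

\begin{thm}[Ganatra \cite{Gan}, Sanda \cite{San}]\label{thm:gan}
\leavevmode
\begin{enumerate}
\item If $e$ is in the image of $\OC$, then $\cF$ is homologically smooth.
\item If $\tw\cF$ has a non-zero homologically smooth full subcategory, then that subcategory split-generates and $\CO$ is an isomorphism.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Appendix A]{Gan}; for part (2) see also \cite[\S1]{GS}.

\begin{defn}\label{defn:type}
A split-closed triangulated $A_\infty$ category $\cC$ over $\K$ is \emph{of Fukaya type} if it is proper and $n$-Calabi--Yau, and satisfies the following: if $\cC$ is $n$-potent, then it is homologically smooth and $\HH^0(\cC)=\K$.
\end{defn}

\begin{prop}\label{prop:type}
$\tw\cF(X)$ is of Fukaya type.
\end{prop}
\begin{proof}
Suppose that $\cF$ is $n$-potent. Then $\CO([\omega]^{\star n})=\KS_\cF^n\ne0$. By duality, $\OC$ has non-zero image in $\QH^0(X)=\K e$. (This much is the argument of \cite{PS}.) By Theorem \ref{thm:gan}, $\cF$ is smooth and $\HH^0(\cF)\cong\QH^0(X)=\K$. All the conditions are Morita invariant.
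\end{proof}

\section{Split-generation}\label{sec:gen}

We pass freely between $A_\infty$ and $\mathsf{dg}$ models. Modules and bimodules are regarded as objects of derived categories, and tensor products over categories are derived.

\subsection{The directed algebra}\label{subsec:dir}

Let $\cC$ be a proper, $n$-Calabi--Yau, split-closed triangulated $A_\infty$ category. Let $L_0,\dots,L_m$ be non-zero objects with $\Hom^\bullet(L_i,L_j)$ in degree $0$ for $i<j$. They are pairwise distinct, by duality. We regard their directed algebra as a category $A$ with objects $0,\dots,m$:
\[ A(i,j)=\Hom^0(L_i,L_j)\ \ (i<j),\qquad A(i,i)=\K,\qquad A(i,j)=0\ \ (i>j). \]
Take $\cC$ to be minimal and strictly unital, as we may \cite[Chapter I]{Sei08}. All higher products of morphisms in $A$ vanish for degree reasons. So $A$ is a non-full $A_\infty$ subcategory of $\cC$.

An $A$-module will be a contravariant functor on $A$. We write $P_j=A(-,j)$, and $S_j$ for the simple module at $j$. Since $A$ has finite global dimension, $\Perf A$ is the bounded derived category of finite-dimensional modules. There is an adjoint pair
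\[ F\colon\Perf A\to\cC,\quad FP_j=L_j,\qquad\qquad G\colon\cC\to\Perf A,\quad (GE)(i)=\hom(L_i,E), \]
with counit $\ev\colon FG\to\id$. The functor $GF$ is the tensor product $M\otimes_A-$ with the bimodule $M(i,j)=\hom(L_i,L_j)$, and the unit is given by the inclusion $\eta\colon A\to M$. Define $Q$ by the exact triangle of bimodules
\begin{equation}\label{eqn:Q}
A\xrightarrow{\ \eta\ }M\longrightarrow Q\longrightarrow A[1].
\end{equation}
Then $Q(i,j)$ is acyclic for $i<j$. (Triangles of this kind are familiar from Seidel's work on Lefschetz fibrations \cite{Sei12}.)

Inclusion and restriction of cochains give algebra homomorphisms
\[ \HH^\bullet(A)\xrightarrow{\ \eta_*\ }\HH^\bullet(A,M)\xleftarrow{\ \res\ }\HH^\bullet(\cC). \]

\begin{lem}\label{lem:ks}
$\eta_*(\KS_A^n)=\res(\KS_\cC^n)$.
\end{lem}
\begin{proof}
Choose bases for the morphism spaces of $\cC$ which extend bases for $A$. On inputs from $A$, the cocycle representing $\KS_\cC$ is then equal to the cocycle representing $\KS_A$. Hence $\eta_*\KS_A=\res\,\KS_\cC$. Now take $n$th powers.
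\end{proof}

\subsection{Splitting the counit}

\begin{prop}\label{prop:split}
Suppose that $\cC$ is of Fukaya type and that $\eta_*(\KS_A^n)\ne0$. Then there is a natural transformation $s\colon\id\to FG$ with $\ev\circ s=\id$. In particular, the $L_i$ split-generate $\cC$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ks}, $\cC$ is $n$-potent. So its diagonal bimodule $\cC_\Delta$ is perfect and $\HH^0(\cC)=\K$.

The functor $FG$ corresponds to the bimodule $B=\cC\otimes_A\cC$, and $\ev$ to the multiplication map $B\to\cC_\Delta$. The bimodule $B$ is perfect, since the reduced bar resolution of $A$ is finite. By adjunction $\Hom^\bullet(B,\cC_\Delta)=\HH^\bullet(A,M)$, and $\res$ is precomposition with $\ev$. Therefore $\KS_\cC^n\circ\ev\ne0$.

The category $\cC^{op}\otimes\cC$ is proper and $2n$-Calabi--Yau, hence so is its category of perfect modules. So the pairing
\[ \Hom^{2n}(B,\cC_\Delta)\otimes\Hom^0(\cC_\Delta,B)\xrightarrow{\ \circ\ }\Hom^{2n}(\cC_\Delta,\cC_\Delta)\xrightarrow{\ \tr\ }\K \]
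is perfect. It follows that there is $s\colon\cC_\Delta\to B$ with $\KS_\cC^n\circ\ev\circ s\ne0$. Then $\ev\circ s$ is a non-zero element of $\HH^0(\cC)=\K$, and we rescale $s$ to make it $1$. Every object $E$ is now a summand of $FGE$, which is a twisted complex on the $L_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:pfC}

Compute $\HH^\bullet(A,Q)$ using the reduced bar resolution. A cochain of length $p\ge1$ is indexed by objects $i_0<\dots<i_p$ and takes values in the acyclic complex $Q(i_0,i_p)$. Hence
\[ \HH^{2n-1}(A,Q)=\bigoplus_iH^{2n-1}Q(i,i)=\bigoplus_i\Hom^{2n-1}(L_i,L_i)=0. \]
By \eqref{eqn:Q}, $\eta_*$ is injective on $\HH^{2n}(A)$. The theorem follows from Propositions \ref{prop:type} and \ref{prop:split}.\qed

\section{Koszul resolutions on the mirror}\label{sec:kos}

From now on $\cO(1)$ is Koszul, and $A$ is the category with objects $0,\dots,N$ and $A(i,j)=R_{j-i}$. We will use the inequalities $N\ge2n$ and $N\ge n+2$.

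Put $\cD=\dbdg$. It is $n$-Calabi--Yau by Serre duality, and $\cO,\dots,\cO(N)$ is a coordinate sequence in it. We write $\tF$, $\tG$, $\tM$, $\tilde\eta$ for the data that \S\ref{subsec:dir} attaches to this sequence. We identify $\cD$-bimodules with kernels on $Y\times Y$ \cite{Toe}, so that $\HH^\bullet(\cD)=\Ext^\bullet(\cO_\Delta,\cO_\Delta)$.

\subsection{The Kodaira--Spencer class}

We need one result from \cite{PS}.

\begin{thm}[{\cite[\S4]{PS}}]\label{thm:hkr}
There is an algebra isomorphism $H^\bullet(Y,\wedge^\bullet\mathcal TY)\cong\HH^\bullet(\cD)$ taking $\KS_Y$ to $\KS_\cD$. In particular, $Y$ is maximally unipotent if and only if $\cD$ is $n$-potent.
\end{thm}

\subsection{Koszul complexes}

Let $W_p=\operatorname{Tor}^R_p(\K,\K)\subset R_1^{\otimes p}$. The Koszul property means that $W_\bullet\otimes R$ is a free resolution of $\K$. Equivalently, $R\otimes W_\bullet\otimes R$ is a free resolution of the bimodule $R$ \cite{PP}. It follows that $V\otimes W_\bullet\otimes R$ resolves $V$, for any graded $R$-module $V$.

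Reading off graded pieces, we see that $S_j$ has the projective resolution
\begin{equation}\label{eqn:Sres}
W_j\otimes P_0\to\dots\to W_1\otimes P_{j-1}\to P_j,
\end{equation}
and that the bimodule $A$ has a projective resolution with $p$th term
\begin{equation}\label{eqn:Ares}
\bigoplus_{0\le i\le N-p}A(-,i)\otimes W_p\otimes A(i+p,-).
\end{equation}

The sheafification of $W_\bullet\otimes R$ is an exact complex of vector bundles, bounded on the right. All its kernels are therefore vector bundles. So for each $j\ge0$ there is a vector bundle $\cK_j$ with
\begin{equation}\label{eqn:K}
\big\{W_j\otimes\cO\to\dots\to W_1\otimes\cO(j-1)\to\cO(j)\big\}\simeq\cK_j[j],
\end{equation}
where $\cO(j)$ is in degree $0$. For $j\le N$, this complex is $\tF S_j$.

\subsection{The diagonal}

The next lemma is a form of Kawamata's resolution of the diagonal \cite{Kaw}. We include a proof.

\begin{lem}\label{lem:diag}
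Let $\cB_N$ be the kernel of $\tF\tG$. The cone of the counit $\cB_N\to\cO_\Delta$ has cohomology sheaves only in degrees $\le-N-1$.
\end{lem}
\begin{proof}
By \eqref{eqn:Ares}, $\cB_N$ is the complex whose term in degree $-p$ is
\[ \bigoplus_{i\ge0,\ i+p\le N}W_p\otimes\big(\cO(i)\boxtimes\cO(-i-p)\big). \]
Replacing $N$ by any $j\ge0$ gives an increasing chain of complexes $\cB_j$; let $\cB_\infty$ be its union. This is the sheafification of a complex of bigraded modules. In bidegree $(a,b)$ with $a,b\ge0$, that complex has terms
\[ \bigoplus_{i\ge0}R_{a+i}\otimes W_p\otimes R_{b-i-p}. \]
This is the part of $R_{\ge a}\otimes W_\bullet\otimes R$ of degree $a+b$, so it resolves $R_{a+b}$. Hence $\cB_\infty\simeq\cO_\Delta$, and the cone in question is $\cB_\infty/\cB_N$. This quotient has an exhaustive increasing filtration with graded pieces $\cB_j/\cB_{j-1}$ for $j>N$. By \eqref{eqn:K}, $\cB_j/\cB_{j-1}\simeq\big(\cK_j\boxtimes\cO(-j)\big)[j]$.
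\end{proof}

\begin{cor}\label{cor:diag}
\leavevmode
\begin{enumerate}
\item The map $\res\colon\HH^{2n}(\cD)\to\HH^{2n}(A,\tM)$ is injective.
\item For vector bundles $E,E'$, the map $\tG\colon\Hom^0(E,E')\to\Hom^0(\tG E,\tG E')$ is bijective.
\end{enumerate}
\end{cor}
\begin{proof}
Let $C$ be the cone in Lemma \ref{lem:diag}. The kernel of the map in (1) is the image of $\Hom^{2n}(C,\cO_\Delta)$, which vanishes because $2n\le N$.

Since $Y$ has cohomological dimension $n$, the cone of $\tF\tG E\to E$ lies in degrees $\le n-N-1\le-2$. So $\Hom^0(E,E')\to\Hom^0(\tF\tG E,E')$ is bijective, and (2) follows by adjunction.
\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{lem:van}
Let $Q$ be a complex of $A$-bimodules with finite-dimensional total cohomology. Suppose that $Q(i,j)$ is acyclic for $i<j$, and that $H^pQ=0$ for $p>n$. Then $\Hom^k(Q,\tM)=0$ for $k\le1$.
\end{lem}
\begin{proof}
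Let $\Sigma_{ij}$ be the simple bimodule supported at $(i,j)$. It is the tensor product of $S_i$ with the simple covariant module at $j$. The first factor has the resolution \eqref{eqn:Sres}, and the second has the resolution with terms $W_p\otimes A(j+p,-)$ for $0\le p\le N-j$. Hence
\[ \Hom^\bullet(\Sigma_{ij},\tM)=\Hom^\bullet_Y\Big(\cK_i[i],\ \big\{\cO(j)\to W_1^\vee\otimes\cO(j+1)\to\dots\to W_{N-j}^\vee\otimes\cO(N)\big\}\Big), \]
with $\cO(j)$ in degree $0$. The complex in braces is a twist of the dual of a complex of the form \eqref{eqn:K}. So it is quasi-isomorphic to a vector bundle placed in degree $N-j$. Therefore $\Hom^\bullet(\Sigma_{ij},\tM)$ lies in degrees $\ge N+i-j$.

Now $Q$ is a finite iterated extension of objects $\Sigma_{ij}[-p]$ with $i\ge j$ and $p\le n$. So $\Hom^\bullet(Q,\tM)$ lies in degrees $\ge N-n\ge2$.
\end{proof}

\section{Comparison}\label{sec:comp}

Let $\cC$ be a proper, $n$-Calabi--Yau, split-closed triangulated $A_\infty$ category with a coordinate sequence $L_0,\dots,L_N$. Its directed algebra is the category $A$ of \S\ref{sec:kos}. By duality, $\Hom^\bullet(L_i,L_j)$ lies in degree $n$ for $i>j$. Likewise $\End^\bullet(L_i)$ lies in degrees $0,\dots,n$, and is one-dimensional in degrees $0$ and $n$. In particular, $H^{<0}M=0$ and $H^0M=A$.

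\subsection{The comparison maps}

\begin{lem}\label{lem:rho}
There are morphisms of $A$-bimodules $\rho\colon M\to\tM$ and $\phi\colon\tM\to M$, and a constant $c\in\K$, such that
\[ \rho\circ\eta=\tilde\eta,\qquad\phi\circ\tilde\eta=c\,\eta, \]
and $\phi(i,j)$ is a quasi-isomorphism for $i>j$.
\end{lem}
\begin{proof}
Lemma \ref{lem:van} applies to the bimodule $Q$ in \eqref{eqn:Q}. So $\tilde\eta$ extends to a morphism $\rho$. For $i<j$, both $\eta(i,j)$ and $\tilde\eta(i,j)$ are quasi-isomorphisms, hence so is $\rho(i,j)$. Using the two Calabi--Yau structures, define $\phi$ to be
\[ \tM\simeq\tM^\vee[-n]\xrightarrow{\ \rho^\vee\ }M^\vee[-n]\simeq M. \]
Then $\phi(i,j)$ is dual to $\rho(j,i)$, which proves the last assertion. Finally, $\Hom^0(A,M)=\Hom^0(A,H^0M)$ is the centre of $A$. The centre is $\K$ because $A$ is directed and connected. So $\phi\circ\tilde\eta$ is a multiple of $\eta$.
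\end{proof}

We regard $\phi$ as a natural transformation $\tG\tF\to GF$. By adjunction it induces maps
\[ \phi\colon\Hom^\bullet(\tF U,\tF U')\to\Hom^\bullet(FU,FU'),\qquad U,U'\in\Perf A. \]
These commute with composition, on either side, by morphisms of $\Perf A$. They take $\id$ to $c\cdot\id$. The main task is to show that $c\ne0$.

\begin{lem}\label{lem:c}
Let $U$ be a bounded complex of finite sums of the $P_i$ with $i<j$, and let $f\colon U\to P_j$ be a morphism. If $Ff$ has a right inverse, then $c\ne0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rho}, $\phi\colon\Hom^\bullet(\cO(j),\tF U)\to\Hom^\bullet(L_j,FU)$ is an isomorphism. Write the right inverse as $\phi(t)$. Then $\id_{L_j}=Ff\circ\phi(t)=\phi(\tF f\circ t)$. But $\tF f\circ t\in H^0(Y,\cO_Y)$ is a scalar, and $\phi$ multiplies scalars by $c$.
\end{proof}

\subsection{Non-vanishing of the constant}

Write $L=L_N$, $S=S_N$ and $Z=FS$. Let $J$ be the kernel of $P_N\to S$. Applying $F$ gives an exact triangle
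\begin{equation}\label{eqn:u}
FJ\longrightarrow L\xrightarrow{\ u\ }Z\longrightarrow FJ[1].
\end{equation}
By \eqref{eqn:Sres}, $J$ is resolved by the $P_i$ with $i<N$, and $\Ext^\bullet_A(S,S)=\K$. By Lemma \ref{lem:c}, if $u=0$ then $c\ne0$.

\begin{lem}\label{lem:kill}
Let $a\in\Hom^{-n}(L,Z)$.
\begin{enumerate}
\item $g\circ a=0$ for every $g\in\Hom^{n+p}(Z,L)$ with $0\le p<n$.
\item $a\circ f=0$ for every $f\in\End^r(L)$ with $r>0$.
\end{enumerate}
\end{lem}
\begin{proof}
First we deduce (2) from (1). We may assume $r\le n$. Put $p=n-r$. By (1), $\tr(g\circ a\circ f)=0$ for all $g\in\Hom^{n+p}(Z,L)$. So $a\circ f=0$ by duality.

We now prove (1) for $n\ge2$, when $N=2n$. Let $\Xi$ be the cone of $\phi\colon\tM\to M$. The complex $\Xi(N,j)$ is acyclic for $j<N$, so \eqref{eqn:Sres} gives $(\Xi\otimes_AS)(N)\simeq\Xi(N,N)$. This is the cone of a map $H^\bullet(Y,\cO_Y)\to\End^\bullet(L)$, so it has no cohomology in degree $-n\le-2$. Hence
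\[ \phi\colon H^n(Y,\cK_N(-N))=\Hom^{-n}(\cO(N),\tF S)\longrightarrow\Hom^{-n}(L,Z) \]
is surjective. It is therefore enough to show that $g\circ\phi(\tilde a)=0$ for all $\tilde a\in H^n(Y,\cK_N(-N))$.

Suppose $0<p<n$. The cone of $\eta\colon P_N\to GL$ has cohomology only at the object $N$, and only in degrees $\le n$. So it is a sum of modules $S[-k]$ with $k\le n$, and it receives no non-zero morphism of degree $n+p$ from $S$. It follows that
\[ \Ext_A^{n+p}(S,P_N)\longrightarrow\Hom^{n+p}(S,GL)=\Hom^{n+p}(Z,L) \]
is surjective. Write $g=Fg_0$. Then $g\circ\phi(\tilde a)=\phi(\tF g_0\circ\tilde a)$. This vanishes, because
\[ \tF g_0\in\Hom^{n+p}(\cK_N[2n],\cO(N))=\Ext^{p-n}(\cK_N,\cO(N))=0. \]

Suppose $p=0$. Since $\End^0(L)=\K$, we have $g\circ\phi(\tilde a)=t(\tilde a)\cdot\id$ for a linear functional $t$ on $H^n(Y,\cK_N(-N))$. By Serre duality, $t$ is a section of the vector bundle $\cK_N^\vee(N)$. Let $x$ be a non-zero element of $R_1=\Hom^0(L_{N-1},L)$. If $\tilde a\circ x=0$ in $H^n(Y,\cK_N(1-N))$, then
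\[ t(\tilde a)\,x=g\circ\phi(\tilde a)\circ x=g\circ\phi(\tilde a\circ x)=0, \]
so $t(\tilde a)=0$. Thus $t$ annihilates the kernel of multiplication by $x$. Dually, $t$ lies in the image of
\[ x\colon H^0(Y,\cK_N^\vee(N-1))\to H^0(Y,\cK_N^\vee(N)). \]
So $t$ vanishes on every divisor of the linear system $|\cO(1)|$. This system is ample and base-point free, and $\K$ is infinite, so the union of its divisors is Zariski dense. Hence $t=0$.

Finally let $n=1$, so that $N=3$ and $p=0$. Since $S(0)=0$, we have $\Hom^\bullet(L_0,Z)=H^\bullet(Q\otimes_AS)(0)$. By \eqref{eqn:Sres} this is $H^\bullet Q(0,0)\otimes W_3[3]$, which lies in degree $-2$. So $a\circ y=0$ for every $y\in R_3=\Hom^0(L_0,L)$. As $g\circ a$ is a scalar multiple of $\id_L$, it is zero.
\end{proof}

\begin{prop}\label{prop:c}
If there is a natural transformation $s\colon\id\to FG$ with $\ev\circ s=\id$, then $c\ne0$.
\end{prop}
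\begin{proof}
For any object $E$, the values of $GE$ at $0,\dots,N-1$ form a submodule $(GE)_{<N}$, with quotient $\hom(L,E)\otimes S$. This gives an exact triangle
\begin{equation}\label{eqn:pi}
F\big((GE)_{<N}\big)\longrightarrow FGE\xrightarrow{\ \pi_E\ }\Hom^\bullet(L,E)\otimes Z\longrightarrow,
\end{equation}
natural in $E$. For $E=L$, the map $\eta$ identifies $J$ with $(GL)_{<N}$. Since $\ev_L\circ F\eta=\id_L$, the composite $FJ\to FGL\to L$ is the first map in \eqref{eqn:u}.

Choose a homogeneous basis $\{b\}$ of $\End^\bullet(L)$, whose element $\pt$ of degree $n$ has trace $1$. Let $\{b^\vee\}$ be the dual basis, so that $\tr(b^\vee\circ b')=\delta_{bb'}$. Write
\[ \pi_L\circ s_L=\sum_bb\otimes\theta_b,\qquad\theta_b\in\Hom^{-|b|}(L,Z). \]
As $\pi\circ s$ is natural, every homogeneous $f\in\End^\bullet(L)$ satisfies
\[ \sum_b(f\circ b)\otimes\theta_b=\sum_b\pm\,b\otimes(\theta_b\circ f). \]
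Take $f=b^\vee$ and compare coefficients of $\pt$. This gives $\theta_b=\pm\theta_\pt\circ b^\vee$. If $b\ne\pt$, then $b^\vee$ has positive degree, so $\theta_b=0$ by Lemma \ref{lem:kill}(2). Hence
\begin{equation}\label{eqn:theta}
\pi_L\circ s_L=\pt\otimes\theta_\pt.
\end{equation}

Suppose that $u\ne0$. By duality there is $\varepsilon\in\Hom^n(Z,L)$ with $\varepsilon\circ u=\pt$. Let $\hat\varepsilon\in\Hom^n(S,GL)$ be its adjoint, so that $\ev_L\circ F\hat\varepsilon=\varepsilon$. Since $\Ext^\bullet_A(S,S)=\K$, the composite of $\hat\varepsilon$ with $GL\to\End^\bullet(L)\otimes S$ is determined by its value at the object $N$. That value is $\varepsilon\circ u=\pt$. So $\pi_L\circ F\hat\varepsilon=\pt\otimes\id_Z$.

By \eqref{eqn:theta}, for a suitable sign the morphism $s_L\pm F\hat\varepsilon\circ\theta_\pt$ is killed by $\pi_L$. By \eqref{eqn:pi} it factors through $FJ$. Composing with $\ev_L$, we find that $\id_L\pm\varepsilon\circ\theta_\pt$ factors through $FJ\to L$. But $\varepsilon\circ\theta_\pt=0$ by Lemma \ref{lem:kill}(1). So $\id_L$ factors through $FJ\to L$, which contradicts $u\ne0$.

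Therefore $u=0$, and $c\ne0$ by Lemma \ref{lem:c}.
\end{proof}

\subsection{The mirror functor}

Let $\cC'\subset\cC$ be the subcategory split-generated by $L_0,\dots,L_N$.

\begin{prop}\label{prop:equiv}
Suppose that $c\ne0$. Then the twisted complex \eqref{eqn:kos} is a zero object. Moreover there is a quasi-equivalence $\cC'\simeq\cD$ which takes $L_i$ to $\cO(i)$ and induces the given isomorphisms.
\end{prop}
\begin{proof}
\emph{Step 1: $\phi$ is a quasi-isomorphism.}
For $0\le k\le N-n-1$, let
\[ T_k=\big\{P_k\to P_{k+1}^{\oplus(n+1)}\to\dots\to P_{k+n+1}\big\} \]
be the Koszul complex of $x_0,\dots,x_n$. These sections have no common zero, so $\tF T_k=0$. Then $c\cdot\id_{FT_k}=\phi(\id_{\tF T_k})=0$, so $FT_k=0$. The case $k=0$ is the first assertion.

Let $\Xi$ be the cone of $\phi$, as before. It is acyclic at $(i,j)$ for $i>j$ by Lemma \ref{lem:rho}, and for $i<j$ because $\phi\circ\tilde\eta=c\,\eta$. So for $k\le i\le k+n+1$, the complex $(\Xi\otimes_AT_k)(i)$ is quasi-isomorphic to a non-empty direct sum of shifts of $\Xi(i,i)$. But $\Xi\otimes_AT_k$ is the cone of $\tG\tF T_k\to GFT_k$, which is zero. Every $i$ lies in one of these ranges, so $\Xi=0$. In particular, for all $U,U'\in\Perf A$ we have an isomorphism of graded vector spaces
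\begin{equation}\label{eqn:dims}
\Hom^\bullet(\tF U,\tF U')\cong\Hom^\bullet(FU,FU').
\end{equation}

\emph{Step 2: products in degree zero.}
Suppose that $\tF U$ and $\tF U'$ are vector bundles. Consider the maps
\[ \Hom^0(FU,FU')\xrightarrow{\ G\ }\Hom^0(GFU,GFU')\cong\Hom^0(\tG\tF U,\tG\tF U')\xleftarrow{\ \tG\ }\Hom^0(\tF U,\tF U'), \]
where the middle isomorphism is conjugation by $\phi$. The map $\tG$ is bijective by Corollary \ref{cor:diag}(2). The map $G$ is injective, because following it by precomposition with the unit $U\to GFU$ gives the adjunction isomorphism. By \eqref{eqn:dims} and a dimension count, $G$ is bijective too. We obtain bijections
\begin{equation}\label{eqn:lambda}
\Hom^0(FU,FU')\cong\Hom^0(\tF U,\tF U')
\end{equation}
which preserve composition and identities, and take $Ff$ to $\tF f$. In particular, if $\tF U\cong\tF U'$ then $FU\cong FU'$.

\emph{Step 3: prolonging the sequence.}
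The sections $x_0,\dots,x_n$ define a morphism $\varpi\colon Y\to\PP^n$. By Beilinson's theorem \cite{Bei}, $D^bCoh(\PP^n)$ is the perfect derived category of the directed algebra of $\cO,\dots,\cO(n)$. That algebra maps to $A$. This gives an exact functor $\iota\colon D^bCoh(\PP^n)\to\Perf A$ with $\tF\iota\cong\varpi^*$.

For $k\in\Z$, put $U_k=P_k$ if $0\le k\le N$, and $U_k=\iota(\cO_{\PP^n}(k))$ otherwise. Put $L_k=FU_k$; this extends the given sequence. Then $\tF U_k\cong\cO(k)$. By \eqref{eqn:dims} and \eqref{eqn:lambda}, we have
\[ \Hom^\bullet(L_k,L_l)\cong R_{l-k}\qquad\text{for all integers }k<l, \]
compatibly with composition and with the given isomorphisms. By Step 2, $L_k\cong F\iota(\cO_{\PP^n}(k))$ for every $k$. Any $n+1$ consecutive twists of $\cO_{\PP^n}$ generate $D^bCoh(\PP^n)$. Hence any $n+1$ consecutive $L_k$ split-generate $\cC'$.

\emph{Step 4: the functor.}
As in \S\ref{subsec:dir}, the directed category of the infinite sequence is a non-full $A_\infty$ subcategory $A_\Z\subset\cC'$, with $A_\Z(k,l)=R_{l-k}$. Modules over $A_\Z$ are graded $R$-modules: the value at $k$ is the part of degree $-k$, and $A_\Z(-,l)$ is $R(l)$. Let $\Phi$ be the $A_\infty$ functor from $\cC'$ to the $\mathsf{dg}$ derived category of quasi-coherent sheaves on $Y$ which takes $E$ to the sheafification of the module $k\mapsto\hom(L_k,E)$.

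The natural map from $R(l)$ to the module $k\mapsto\hom(L_k,L_l)$ is a quasi-isomorphism for $k<l$, that is, in all sufficiently large degrees. So $\Phi L_l\cong\cO(l)$, naturally with respect to morphisms in $A_\Z$. It follows that
\[ \Phi\colon\Hom^\bullet(L_k,L_l)\to\Hom^\bullet(\cO(k),\cO(l))=R_{l-k} \]
is the isomorphism of Step 3 whenever $k<l$. This applies in particular when $0\le k\le n$ and $n+1\le l\le2n+1$. Each of these two ranges split-generates $\cC'$, so $\Phi$ is cohomologically full and faithful. Its essential image is the subcategory split-generated by the $\cO(k)$, which is $\cD$ by \cite[Theorem 4]{Orl}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{subsec:pf}

By Proposition \ref{prop:type}, Theorem \ref{thm:A} is a special case of the following.

\begin{thm}\label{thm:alg}
Suppose that $Y$ is maximally unipotent and that $\cO(1)$ is Koszul. Let $\cC$ be a category of Fukaya type with a coordinate sequence $L_0,\dots,L_N$. Then the $L_i$ split-generate $\cC$, and there is a quasi-equivalence $\cC\simeq\cD$ which takes $L_i$ to $\cO(i)$ and induces the given isomorphisms.
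\end{thm}
\begin{proof}
By Theorem \ref{thm:hkr}, $\KS_\cD^n\ne0$. By Lemma \ref{lem:ks} and Corollary \ref{cor:diag}(1),
\[ \tilde\eta_*(\KS_A^n)=\res(\KS_\cD^n)\ne0. \]
Since $\tilde\eta=\rho\circ\eta$, it follows that $\eta_*(\KS_A^n)\ne0$. By Proposition \ref{prop:split}, $\ev$ has a natural section and $\cC'=\cC$. By Proposition \ref{prop:c}, $c\ne0$. Now apply Proposition \ref{prop:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a)$\Rightarrow$(b). The preceding proof shows that $c\ne0$, so Proposition \ref{prop:equiv} applies.

(b)$\Rightarrow$(c). The complex $T_0$ is the cone of a morphism $f\colon U\to P_{n+1}$, where $U$ involves only $P_0,\dots,P_n$. By (b), $Ff$ is an isomorphism. So $c\ne0$ by Lemma \ref{lem:c}, and $\cC'\simeq\cD$ by Proposition \ref{prop:equiv}. As $\cD$ is homologically smooth, Theorem \ref{thm:gan}(2) gives $\cC'=\tw\cF(X)$.

(c)$\Rightarrow$(d) is immediate.

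(d)$\Rightarrow$(a). By Theorem \ref{thm:gan}(2), $\CO$ is an isomorphism. The class $[\omega]^{\star n}$ is non-zero, since its $q^0$ term is $[\omega]^n$. So $\cF$ is $n$-potent, hence so is $\cD$. Apply Theorem \ref{thm:hkr}.
\end{proof}

\appendix

\section{Trivial extensions}\label{app}

We show that the hypotheses of Theorem \ref{thm:alg} cannot be weakened in two respects. The examples are finite versions of Polishchuk's trivial $A_\infty$ structure \cite{Pol}.

Let $A$ be the category with objects $0,\dots,m$ and $A(i,j)=R_{j-i}$. Its \emph{trivial extension} $\cT$ has morphism spaces
\[ \cT(i,j)=A(i,j)\oplus A(j,i)^\vee[-n]. \]
The second summand is a square-zero ideal, and there is no differential or higher product. We give the two summands \emph{weights} $0$ and $1$. Evaluation on identities is a non-degenerate symmetric trace, so $\cT$ is proper and $n$-Calabi--Yau. Its objects form a coordinate sequence for $(Y,\cO(1))$.

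\begin{prop}
The category $\tw\cT$ is never quasi-equivalent to $\dbdg$. It is of Fukaya type in each of the following cases:
\begin{enumerate}
\item $(Y,\cO(1))$ is defined over $\Bbbk$, and $m$ is arbitrary;
\item $Y$ is arbitrary, and $m\le2n-1$.
\end{enumerate}
\end{prop}

Case (1) shows that maximal unipotence cannot be dropped from Theorem \ref{thm:alg}. Case (2) shows that $2n$ objects do not suffice, even when $Y$ is maximally unipotent.

\begin{proof}
The weight grading gives an action of $\K^\times$ on $\cT$, and the Mukai pairing on $\HH_\bullet(\cT)$ is invariant under it. All weights in $\HH_\bullet(\cT)$ are non-negative, so every class of positive weight is in the kernel of the pairing. A weight one endomorphism with non-zero trace defines such a class, and it is non-zero. The Mukai pairing of a smooth proper category is non-degenerate \cite{Shk}. So $\cT$ is not smooth, which proves the first assertion.

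For the second assertion it suffices to show that $\cT$ is not $n$-potent. Choose a basis of $A$ containing the identities, and the dual basis of $A^\vee$. Let $\beta$ be the resulting cocycle representing $\KS_\cT$; it has length $2$ and weight $0$. In case (1) we can choose the basis so that the structure constants lie in $\Bbbk$, and then $\beta=0$.

Consider case (2). We first claim that a reduced Hochschild cochain of weight $0$ and length $r$ vanishes if $r>m+1$. To have a non-zero value it must have at most one input of weight one. If there is none, the inputs are $r$ composable non-identity morphisms of $A$, so $r\le m$. If there is one, it lowers the index of the object by at most $m$, while the other inputs raise it by at least $r-1$ in total. The output has weight one, so it cannot raise the index. Hence $r-1\le m$, which proves the claim.

The weight zero part of the Hochschild complex does not depend on the cohomological grading. So we may regard $\cT$ as an ungraded symmetric algebra. By Tradler's theorem \cite{Tra}, its Hochschild cohomology is a Batalin--Vilkovisky algebra, whose operator $\Delta$ is dual to the Connes differential. Let $E$ be the derivation which multiplies an element by its weight. We have:
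\begin{itemize}
\item $\Delta E=\pm1$, because the trace is supported in weight one;
\item $\Delta\beta=0$, because $\tr\beta(a,b)=q\partial_q\tr(ab)=0$ for basis elements $a,b$;
\item $[\beta,\beta]=0$ in cohomology, as one sees by applying $(q\partial_q)^2$ to the associativity equation;
\item $[E,\beta^n]=0$, because $\beta^n$ has weight zero.
\end{itemize}
The Batalin--Vilkovisky identity now gives $\Delta(\beta^n)=0$, and then $\Delta(E\cup\beta^n)=\pm\beta^n$. But $E\cup\beta^n$ has weight $0$ and length $2n+1>m+1$, so it vanishes by the claim. Hence $\KS_\cT^n=0$.
\end{proof}

\begin{thebibliography}{AFOOO}

\bibitem[Abo]{Abo} M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010).

\bibitem[AFOOO]{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

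\bibitem[ACLL]{ACLL} H.~Azam, C.~Cannizzo, H.~Lee and C.-C.~M.~Liu, \emph{Global SYZ mirror symmetry and homological mirror symmetry for principally polarized abelian varieties}, arXiv:2503.20948.

\bibitem[Bac]{Bac} J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. 1183, Springer, 1986.

\bibitem[BH]{BH} S.~Bai and S.~Haney, \emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[ERT]{ERT} D.~Eisenbud, A.~Reeves and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994).

\bibitem[Fuk]{Fuk} K.~Fukaya, \emph{Mirror symmetry of abelian varieties and multi-theta functions}, J. Algebraic Geom. 11 (2002).

\bibitem[Gan]{Gan} S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

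\bibitem[GS]{GS} S.~Ganatra and N.~Sheridan, \emph{The cyclic open--closed map and variations of Hodge structures}, arXiv:2511.04498.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. 126 (2004).

\bibitem[Kem]{Kem} G.~Kempf, \emph{Projective coordinate rings of abelian varieties}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[PS15]{PS} T.~Perutz and N.~Sheridan, \emph{Automatic split-generation for the Fukaya category}, arXiv:1510.03848.

\bibitem[PS23]{PSrel} T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya category}, J. Symplectic Geom. 21 (2023).

\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Extensions of homogeneous coordinate rings to $A_\infty$-algebras}, Homology Homotopy Appl. 5 (2003); arXiv:math/0302178.

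\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem[San]{San} F.~Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, arXiv:1712.03924.

\bibitem[Sei08]{Sei08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Eur. Math. Soc., 2008.

\bibitem[Sei12]{Sei12} P.~Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. I}, J. Symplectic Geom. 10 (2012).

\bibitem[She20]{She20} N.~Sheridan, \emph{Formulae in noncommutative Hodge theory}, J. Homotopy Relat. Struct. 15 (2020).

\bibitem[She25]{She25} N.~Sheridan, \emph{Constructing the big relative Fukaya category, and its open--closed maps}, arXiv:2511.01656.

\bibitem[Shk]{Shk} D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[To\"e]{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

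\bibitem[Tra]{Tra} T.~Tradler, \emph{The Batalin--Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier 58 (2008).

\bibitem[Zas]{Zas} E.~Zaslow, \emph{Seidel's mirror map for the torus}, Adv. Theor. Math. Phys. 9 (2005).

\end{thebibliography}

\end{document}
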